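\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rect}{Rect}
\DeclareMathOperator{\Hook}{Hook}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The maximum of the $k$-th singular value of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_k^*(G)$ be the $k$-th largest absolute value of an adjacency eigenvalue of a graph $G$. For every $k\ge 13$, we show that
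\[
\max_{|V(G)|=n}\lambda_k^*(G)=\frac{n}{2\sqrt{k-1}}-O_k(1).
\]
This determines the extremal constant in the singular value form of Hong's problem for all but six values of $k$. We also determine the maximum of $\lambda_k(G)+\lambda_k(\overline G)$ up to $O_k(1)$ for every $k\ge7$. At a prescribed edge density $p$, the corresponding trace bound on $\lambda_k^*$ is sharp for all large odd $k$ if $p$ is rational, and for no $k$ if $p$ is irrational. As a consequence we settle, with finitely many exceptions, a problem of Nikiforov on generalized symmetric Hadamard matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph of order $n$ with adjacency eigenvalues $\lambda_1(G)\ge\cdots\ge\lambda_n(G)$. Their absolute values
\[
\lambda_1^*(G)\ge\lambda_2^*(G)\ge\cdots\ge\lambda_n^*(G)
\]
are the singular values of $G$. Hong~\cite{Hong93} asked how large the $k$-th eigenvalue can be in terms of $n$. Nikiforov~\cite{Nik15} posed the question for both orderings and introduced the constants
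\[
c_k:=\sup_{|V(G)|\ge k}\frac{\lambda_k(G)}{|V(G)|},
\qquad
c_k^*:=\sup_{|V(G)|\ge k}\frac{\lambda_k^*(G)}{|V(G)|}.
\]
If $G$ has average degree $pn$, then $\lambda_1(G)\ge pn$ and $\sum_i\lambda_i(G)^2=pn^2$. Hence
\begin{equation}\label{eq:trace}
(k-1)\lambda_k^*(G)^2\le\sum_{i\ge2}\lambda_i(G)^2\le p(1-p)n^2\le \frac{n^2}4,
\end{equation}
which gives Nikiforov's bound $c_k\le c_k^*\le 1/(2\sqrt{k-1})$ for $k\ge2$.

Exact values of these constants have so far come from very special configurations. After Tang's solution of the case $k=3$~\cite{Tang26}, Sivashankar~\cite{Siv26} proved that
\[
c_k\le\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)};
\]
see also \cite{STW26}. This is strictly smaller than Nikiforov's bound for $k\ge3$. It is attained for $k\in\{2,3,4,8,24\}$, where extremal systems of equiangular lines are available.

For $c_k^*$ the corresponding role has been played by Hadamard matrices. Let $\mathbb S_r$ be the class of symmetric $\pm1$ matrices, of any order $n$, whose $r$-th singular value is $n/\sqrt r$. Nikiforov~\cite{Nik15} showed that $c_k^*=1/(2\sqrt{k-1})$ if $\mathbb S_{k-1}\ne\emptyset$. He proved that $\mathbb S_r$ is nonempty when $r$ is a square times the order of a symmetric Hadamard matrix, and empty when $r$ is an odd nonsquare. Even if symmetric Hadamard matrices exist in all orders divisible by $4$, these results cover only a set of $k$ of density $1/4$. For general $k$ he obtained $c_k^*>1/(2\sqrt{k-1}+2)$, and he asked whether $c_k^*>1/(2\sqrt{k+C})$ for an absolute constant $C$.

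We show that the upper bound is the exact answer, with no arithmetic condition on $k$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $k\notin\{4,6,7,8,11,12\}$. Then
\[
\max_{|V(G)|=n}\lambda_k^*(G)=\frac{n}{2\sqrt{k-1}}-O_k(1).
\]
In particular, $c_k^*=1/(2\sqrt{k-1})$ for every $k\ge13$.
\end{theorem}

Some exception is necessary, since the conclusion fails for $k=4$ (Section~\ref{sec:exceptions}).

The same graphs solve two problems about the eigenvalues in their usual order. The first is the Nordhaus--Gaddum problem for $\lambda_k$, raised in \cite{Nik07} and studied in \cite{NY14,Nik15,Aga26}. The second is the symmetric case of the spectral gap problem of Brooks, Linz and Lu~\cite{BLL24}. The upper bounds below are from \cite{NY14} and \cite{BLL24}. The earlier matching constructions used Hadamard matrices or members of $\mathbb S_{k-1}$.

\begin{theorem}\label{thm:NG}
Let $k\ge2$ and $k\notin\{4,6\}$. Over all graphs $G$ of order $n$, each of
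\[
\lambda_k(G)+\lambda_k(\overline G)
\qquad\text{and}\qquad
\lambda_k(G)-\lambda_{n-k+2}(G)
\]
has maximum $n/\sqrt{2(k-1)}-O_k(1)$.
\end{theorem}

Sivashankar~\cite[Section~5.2]{Siv26} also asked for bounds that take the average degree into account. We treat this question for the singular values of dense graphs. For $0<p<1$, let $c_k^*(p)$ be the largest limit of $\lambda_k^*(G)/n$ along a sequence of graphs with order $n\to\infty$ and average degree $(p+o(1))n$. By \eqref{eq:trace},
\begin{equation}\label{eq:density}
c_k^*(p)\le\sqrt{\frac{p(1-p)}{k-1}}.
\end{equation}

\begin{theorem}\label{thm:density}
Let $0<p<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p$ is rational, then equality holds in \eqref{eq:density} for all sufficiently large odd $k$. In fact, for every sufficiently large even $r$ there is a symmetric $0/1$ matrix of some order $n$, with all row sums equal to $pn$, whose nonzero eigenvalues other than $pn$ are $\pm n\sqrt{p(1-p)/r}$, each with multiplicity $r/2$.
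\item If $p$ is irrational, then \eqref{eq:density} is strict for every $k\ge2$.
\end{enumerate}
\end{theorem}

Nikiforov~\cite[Problem~2.16]{Nik15} asked for which $r$ the class $\mathbb S_r$ is nonempty. The case $p=1/2$ gives the answer for all large $r$.

\begin{corollary}\label{cor:S}
For all sufficiently large $r$, the class $\mathbb S_r$ is nonempty if and only if $r$ is even or a perfect square.
\end{corollary}

The starting point of the proofs is Nikiforov's construction for square $r$, which adapts a method of Kharaghani~\cite{Kha85}. A matrix is cut into a $\sqrt r\times\sqrt r$ grid of rank-one blocks, and orthogonal sign vectors keep the blocks from interacting. We view this as a dissection of a square of area $r$ into pieces that contribute their eigenvalues independently. Real side lengths correspond to weighted blowups, as in \cite{Bas19,STW26}.

Away from the diagonal, rectangles of unit area and any shape can be used. On the diagonal, a rank-one block must be a unit square, and this is what forces $\sqrt r$ to be an integer. Our new ingredient is an L-shaped piece, called a hook, which covers part of the diagonal and whose width can vary continuously while its spectrum stays fixed.

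\section{Tiles}

Fix $0<p<1$ and put $\kappa:=p(1-p)$. All subsets of $\R$ below are finite unions of bounded intervals, $|A|$ is the length of $A$, and null sets are ignored. A \emph{region} is a finite union of sets $A\times B$ that is symmetric about the diagonal. For disjoint $A$ and $B$, define
\[
\Rect(A,B):=(A\times B)\cup(B\times A),
\qquad
\Hook(A,B):=(A\times A)\cup\Rect(A,B).
\]
The hook has area $|A|^2+2|A||B|$.

Each point $y\in\R$ carries a \emph{label} $\xi$ from a finite probability space $\Xi$. A \emph{kernel} is a real step function $K(y,\xi;y',\xi')$ on $(\R\times\Xi)^2$ with bounded support. We identify it with its integral operator on $L^2(\R\times\Xi)$, which has finite rank. Primed variables always refer to the second argument.

\begin{definition}
A \emph{$p$-tile} on a region $R$ is a symmetric kernel $K$, for some label space $\Xi$, with the following properties.
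\begin{enumerate}[label=(T\arabic*)]
\item $p+\sqrt\kappa\,K\in\{0,1\}$ when $(y,y')\in R$, and $K=0$ otherwise.
\item $\E_\xi K(y,\xi;y',\xi')=0$ for all $y,y',\xi'$.
\item Every nonzero eigenvalue of $K$ is $1$ or $-1$.
\end{enumerate}
The tile is \emph{balanced} if $1$ and $-1$ have the same multiplicity.
\end{definition}

For $p=1/2$, condition (T1) says that $K=\pm1$ over $R$. In general it gives the pointwise identity $K^2=1+(1-2p)K/\sqrt\kappa$ over $R$. By (T2), the sum of the squared eigenvalues of $K$ is then the area of $R$. So \emph{the rank of a tile equals the area of its region}.

\begin{lemma}\label{lem:glue}
If two disjoint regions carry $p$-tiles, then so does their union. If both tiles are balanced, then so is the new tile.
\end{lemma}

\begin{proof}
Let $K_1,K_2$ be the tiles, with label spaces $\Xi_1,\Xi_2$. Regard both as kernels with label space $\Xi_1\times\Xi_2$. This does not change their nonzero eigenvalues. The sum $K_1+K_2$ satisfies (T1) and (T2). In the operator product $K_1K_2$, the two factors depend on independent parts of the middle label, so $K_1K_2=0$ by (T2). Hence the nonzero spectrum of $K_1+K_2$ is the union of the nonzero spectra of $K_1$ and $K_2$.
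\end{proof}

We will verify (T3) for rectangles and hooks by the following observation.

\begin{lemma}\label{lem:nil}
Let $F$ be a kernel such that, as operators, $F^2=0$ and $FF^*$ is an orthogonal projection. Then the nonzero eigenvalues of $F+F^*$ are $1$ and $-1$, with equal multiplicities.
\end{lemma}

\begin{proof}
All nonzero singular values of $F$ equal $1$, so $F=\sum_i u_i\otimes w_i$ for orthonormal systems $(u_i)$ and $(w_i)$. Since $F^2=0$, each $w_i$ is orthogonal to each $u_j$. The vectors $u_i\pm w_i$ are therefore eigenvectors of $F+F^*$ with eigenvalues $\pm1$, and they span its range.
\end{proof}

For $m\ge2$, a uniformly random subset $T\subseteq[m]$ of size $\theta m$ satisfies
\begin{equation}\label{eq:sample}
\E\bigl[(\1_T(\zeta)-\theta)(\1_T(\zeta')-\theta)\bigr]
=\frac{\theta(1-\theta)}{m-1}\,(m\delta_{\zeta\zeta'}-1).
\end{equation}
With respect to the uniform probability measure on $[m]$, the function $m\delta_{\zeta\zeta'}-1$ is the kernel of the projection onto the functions of mean zero.

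\begin{lemma}\label{lem:rect}
Let $p$ be rational with denominator $q$, and put $a_0:=(q-2)(2q-2)$. If $A,B$ are disjoint and $|A||B|$ is an integer that is at least $a_0$, then $\Rect(A,B)$ carries a balanced $p$-tile. For $p=1/2$, this holds whenever $|A||B|$ is an integer.
\end{lemma}

\begin{proof}
Every integer that is at least $a_0$ is a nonnegative integer combination of the coprime numbers $q-1$ and $2q-1$. After cutting $B$ into pieces and applying Lemma~\ref{lem:glue}, we may assume that $|A||B|=m-1$ with $m\in\{q,2q\}$.

Take labels $(\zeta,T)$, where $\zeta\in[m]$ is uniform and $T$ is an independent uniform subset of $[m]$ of size $pm$. Put
\[
F:=\kappa^{-1/2}(\1_{T'}(\zeta)-p)\qquad\text{for } y\in A,\ y'\in B,
\]
and $F:=0$ elsewhere. Then $F+F^*$ satisfies (T1) and (T2), and $F^2=0$ because $A$ and $B$ are disjoint. By \eqref{eq:sample}, the kernel of $FF^*$ equals $(m\delta_{\zeta\zeta'}-1)/|A|$ over $A\times A$ and vanishes elsewhere. This is a projection, so Lemma~\ref{lem:nil} applies.
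\end{proof}

\section{A tile on every square of large integer area}

Throughout this section $p=1/2$, and we say tile for $\frac12$-tile. Theorems~\ref{thm:main} and~\ref{thm:NG} rest on the next statement.

\begin{theorem}\label{thm:square}
Let $r$ be a positive integer with $r\notin\{3,5,6,7,10,11\}$. Then $[0,\sqrt r]^2$ carries a tile, which can be taken to be balanced if $r$ is even.
\end{theorem}

We will build the square from a smaller one by adding a hook. The width of that hook is usually irrational, so we need tiles on hooks with a whole interval of widths. Set
\[
x_1:=1,\qquad x_2:=\sqrt2,\qquad x_3:=\tfrac32,\qquad x_4:=2.
\]

\begin{lemma}\label{lem:hook}
Let $\rho\in\{1,2,3,4\}$. If $\Hook(A,B)$ has area $2\rho+8$ and $|A|\le 2x_\rho$, then it carries a balanced tile.
\end{lemma}

\begin{proof}
Write $|A|=2x$. The area condition gives $|B|=(\rho+4-2x^2)/(2x)$. Since $x^2\le\rho\le4$, we can split $B$ into parts $B_1,B_2$ with
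\[
|B_1|=\frac{\rho-x^2}{2x},\qquad |B_2|=\frac{4-x^2}{2x}.
\]
Split $A$ into four parts $A_1,\dots,A_4$ of length $x/2$, with indices read modulo $4$. Put $A^+:=A_1\cup A_3$ and $A^-:=A_2\cup A_4$. The four regions $\Rect(A_i,A_{i+1}\cup B_2)$ partition $\Rect(A^+,A^-)\cup\Rect(A,B_2)$. Each carries a balanced tile by Lemma~\ref{lem:rect}, because
\[
|A_i|\,|A_{i+1}\cup B_2|=\frac x2\left(\frac x2+\frac{4-x^2}{2x}\right)=1.
\]
By Lemma~\ref{lem:glue}, it remains to find a balanced tile on
\[
R:=(A^+\times A^+)\cup(A^-\times A^-)\cup\Rect(A,B_1).
\]

We first choose a symmetric $\pm1$ matrix $H$ of order $\rho$ and a random vector $f\in\{\pm1\}^\rho$ such that
\begin{equation}\label{eq:gram}
\frac{x^2}{\rho^2}H^2+\left(1-\frac{x^2}\rho\right)\E[ff^\top]=I.
\end{equation}
For $\rho\in\{1,2,4\}$, let $H$ be a symmetric Hadamard matrix and let $f$ be uniform. For $\rho=3$, let $H:=J-2I$, where $J$ is the all-ones matrix, so that $H^2=4I-J$. Put $\theta:=x^2/(9-3x^2)$, which lies in $[0,1]$ since $x\le3/2$. Let $f$ be the all-ones vector with probability $\theta$, and uniform otherwise. The diagonal entries on the left of \eqref{eq:gram} are then $1$, and the other entries are $-x^2/9+(1-x^2/3)\theta=0$.

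Take labels $(\eps,j,f)$ with independent components, where $\eps\in\{\pm1\}$ and $j\in[\rho]$ are uniform. Define
\[
K:=\begin{cases}
\eps\eps' H_{jj'}&\text{if } y,y'\in A^+,\\
-\eps\eps' H_{jj'}&\text{if } y,y'\in A^-,\\
\eps\eps' f'_j&\text{if } y\in A,\ y'\in B_1,\\
\eps\eps' f_{j'}&\text{if } y\in B_1,\ y'\in A,
\end{cases}
\]
and $K:=0$ outside $R$. Conditions (T1) and (T2) are immediate. To check (T3), consider for $i\in[\rho]$ the functions
\[
e_i^\pm:=\sqrt{\rho/x}\;\eps\,\1[y\in A^\pm,\ j=i],
\qquad
g_i:=\eps f_i\,\1[y\in B_1].
\]
The $e_i^\pm$ are orthonormal. Hence so are the functions $u_i:=(e_i^++e_i^-)/\sqrt2$ and $v_i:=(e_i^+-e_i^-)/\sqrt2$, and they are orthogonal to every $g_l$. Since
\[
e_i^+\otimes e_l^+-e_i^-\otimes e_l^-=u_i\otimes v_l+v_i\otimes u_l,
\]
we have $K=F+F^*$, where
\[
F:=\sum_{i=1}^\rho u_i\otimes w_i,
\qquad
w_i:=\frac x\rho\sum_{l=1}^\rho H_{il}v_l+\sqrt{\frac{2x}\rho}\,g_i.
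\]
Each $w_i$ is orthogonal to each $u_l$, so $F^2=0$. The Gram matrix of the $w_i$ is
\[
\frac{x^2}{\rho^2}H^2+\frac{2x|B_1|}{\rho}\,\E[ff^\top],
\]
which equals $I$ by \eqref{eq:gram}. Thus $FF^*=\sum_iu_i\otimes u_i$ is a projection, and Lemma~\ref{lem:nil} shows that $K$ is a balanced tile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Suppose first that $H$ is a symmetric Hadamard matrix of order $r$. With uniform labels $(\eps,j)\in\{\pm1\}\times[r]$, the kernel $\eps\eps'H_{jj'}$ over $[0,\sqrt r]^2$ has the same nonzero eigenvalues as $H/\sqrt r$. It is therefore a tile, and it is balanced if $\tr H=0$. Sylvester's matrices settle $r\in\{1,2,4,8,16\}$. Paley's second construction~\cite{Pal33} gives a symmetric Hadamard matrix of order $12$. Its trace is both an integer and an integer multiple of $\sqrt{12}$, so it is zero.

For $r=9$, the square consists of three unit squares on the diagonal and three regions $\Rect(A,B)$ with $|A|=|B|=1$. So the case $r=1$ and Lemmas~\ref{lem:glue} and~\ref{lem:rect} apply.

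For the remaining $r$ we use induction. Choose $\rho$ from the table below and put $r_0:=r-2\rho-8$.
\[
\begin{array}{c|cccccc}
r&13&14&15&17&20,\,21&\text{any other } r\ge18\\ \hline
\rho&2&2&3&4&2&1\\
r_0&1&2&1&1&8,\,9&r-10
\end{array}
\]
In each case $r_0$ is not an excluded value, and it has the same parity as $r$. Moreover, $\sqrt r-\sqrt{r_0}\le 2x_\rho$. In the first four columns this difference is less than $2.61$, $2.33$, $2.88$ and $3.13$ respectively. In the last two it is at most $12/(\sqrt{18}+\sqrt8)<2$.

Let $A:=[\sqrt{r_0},\sqrt r]$ and $B:=[0,\sqrt{r_0}]$. Then $[0,\sqrt r]^2$ is the disjoint union of $B\times B$ and $\Hook(A,B)$, and the hook has area $2\rho+8$. Lemmas~\ref{lem:hook} and~\ref{lem:glue} complete the induction.
\end{proof}

\section{Tiles of rational density}

Now let $p$ be any rational number in $(0,1)$, with denominator $q$. The construction of this section gives up the small threshold, but it produces rational weights.

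\begin{theorem}\label{thm:rational}
For every sufficiently large even $r$, the square $[0,\sqrt r]^2$ carries a balanced $p$-tile in which all label probabilities are rational and the lengths of all steps are rational multiples of $\sqrt r$.
\end{theorem}

The diagonal part of each hook will be filled using the matrix in the next lemma. It is given by an explicit formula, which is checked in the appendix.

\begin{lemma}\label{lem:matrix}
There are a rational $v\times v$ matrix $N$, where $v=4q^2$, and a nonzero subspace $U\subseteq\R^v$ orthogonal to $\1$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The matrix $pJ+N+N^\top$ has entries in $\{0,1\}$, and $|N_{ij}|\le1$ for all $i,j$.
\item The columns of $N$ lie in $U$, while $NU=0$ and $N\1=0$.
\item The orthogonal projection $P$ onto $U$ is rational, and both $P$ and $NN^\top$ have constant diagonal.
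\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:phook}
There is a positive even integer $h_1=h_1(p)$ with the following property. If $|A|^2\le\kappa$ and the area of $\Hook(A,B)$ is an even integer $h\ge h_1$, then $\Hook(A,B)$ carries a balanced $p$-tile. Its label probabilities are rational if $|A|^2$ is rational.
\end{lemma}

\begin{proof}
Take $N,U,P$ from Lemma~\ref{lem:matrix}, and put
\[
x:=|A|,\qquad d:=\dim U,\qquad Q:=NN^\top/v^2.
\]
The columns of $N$ lie in $U$ and its operator norm is at most $v$, so $0\preceq Q\preceq P$. The entries of $pJ+N+N^\top$ are zeros and ones with mean $p$, which gives $\tr(N+N^\top)^2=\kappa v^2$. Since $N^2=0$, it follows that $\tr Q=\kappa/2$. By (c),
\begin{equation}\label{eq:diag}
P_{ii}=\frac dv,\qquad Q_{ii}=\frac{\kappa}{2v}\qquad(i\in[v]).
\end{equation}

\emph{Choice of constants.}
By symmetric Gaussian elimination, a rational positive semidefinite matrix is a nonnegative rational combination of matrices $zz^\top$, with $z$ an integer vector in its column space. Apply this to $P-Q$ and to $Q$. We obtain nonzero vectors $z^{(1)},\dots,z^{(\ell)}\in U\cap\Z^v$ and a constant $C$, all independent of $x$, such that
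\[
\kappa P-x^2Q=\kappa(P-Q)+(\kappa-x^2)Q=\sum_{l=1}^\ell \gamma_l\,z^{(l)}(z^{(l)})^\top,
\qquad \gamma_l\ge0,\quad \sum_l\gamma_l\le C.
\]
The $\gamma_l$ are rational if $x^2$ is. Let $D:=q\max_l\|z^{(l)}\|_\infty$, and fix a positive multiple $m$ of $D$ with $m-1\ge CD^2$. With $a_0$ as in Lemma~\ref{lem:rect}, set
\[
h_0:=2d+2v(m-1),\qquad h_1:=h_0+2a_0.
\]
A hook of area $h\ge h_1$ splits into a hook of area $h_0$ and a region $\Rect(A,B')$ with $|A||B'|=(h-h_0)/2\ge a_0$. By Lemmas~\ref{lem:glue} and~\ref{lem:rect}, it suffices to treat a hook of area $h_0$. In that case
\[
\Delta:=x|B|=d+v(m-1)-\frac{x^2}2\ge v(m-1).
\]

\emph{The labels.}
Let $z\in U$ be a random vector that takes each of the values $\pm z^{(l)}/D$ with probability $vD^2\gamma_l/(2\Delta)$, and is zero otherwise. These probabilities have sum at most $vD^2C/\Delta\le1$. By construction and \eqref{eq:diag},
\begin{equation}\label{eq:moments}
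\E z=0,\qquad
\E[zz^\top]=\frac v\Delta(\kappa P-x^2Q),\qquad
\kappa-\E z_i^2=\frac{\kappa v(m-1)}\Delta.
\end{equation}
Since $|z_i|\le1/q$, the number $m(p+z_i)$ is an integer between $0$ and $m$. Given $z$, choose independent uniform subsets $T_1,\dots,T_v$ of $[m]$ with $|T_i|=m(p+z_i)$. A label consists of $(z,T_1,\dots,T_v)$ together with an independent uniform pair $(i,\zeta)\in[v]\times[m]$.

\emph{The kernel.}
Define
\[
\sqrt\kappa\,F:=\begin{cases}
N_{ii'}&\text{if } y,y'\in A,\\
\1_{T'_i}(\zeta)-p&\text{if } y\in A,\ y'\in B,\\
0&\text{otherwise.}
\end{cases}
\]
By (a), the kernel $F+F^*$ satisfies (T1). Let $\mathcal U$ be the space of functions that vanish for $y\notin A$, depend only on $(i,\zeta)$ for $y\in A$, and whose average over $\zeta$ lies in $U$. For each fixed second argument, $F$ belongs to $\mathcal U$. Since $U\perp\1$, the mean of $F$ over its first label is zero. Its mean over the second label is zero because $N\1=0$ and $\E z=0$. This proves (T2). Also, $NU=0$ implies that $F$ annihilates $\mathcal U$, so $F^2=0$.

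It remains to compute $FF^*$, whose kernel vanishes outside $A\times A$. Conditioning on $z$ and using \eqref{eq:sample}, we get
\[
\E\bigl[(\1_{T_i}(\zeta)-p)(\1_{T_{i'}}(\zeta')-p)\bigr]
=\E[z_iz_{i'}]+\delta_{ii'}\,\frac{\kappa-\E z_i^2}{m-1}\,(m\delta_{\zeta\zeta'}-1).
\]
Over $A\times A$, the kernel of $\kappa FF^*$ is $|B|$ times this expression plus $xvQ_{ii'}$. By \eqref{eq:moments} the terms involving $Q$ cancel, and the kernel of $FF^*$ is
\[
\frac vx\,P_{ii'}+\frac vx\,\delta_{ii'}(m\delta_{\zeta\zeta'}-1).
\]
The first term is the projection onto the functions in $\mathcal U$ that do not depend on $\zeta$. The second is the projection onto those whose average over $\zeta$ is zero. Hence $FF^*$ is the projection onto $\mathcal U$, and Lemma~\ref{lem:nil} applies.
\end{proof}

Nested hooks would give irrational weights. We therefore arrange the hooks cyclically.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
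Put $L:=\sqrt r$ and $s:=h_1+2a_0+3$. Since $s$ and $s+1$ are coprime, for large even $r$ we can write
\[
\frac r2=t_1s+t_2(s+1)\qquad\text{with integers } t_1,t_2=\frac r{4s+2}+O_s(1).
\]
Cut $[0,L]$ into a family of $t_1$ intervals of length $2s/L$ and a family of $t_2$ intervals of length $(2s+2)/L$.

Order each family cyclically. If a family has $t$ members, let each member $A$ \emph{dominate} the next $\lfloor(t-1)/2\rfloor$ members, and let $B_A$ be their union. Next, cut every interval $A$ into equal halves $A^0,A^1$. For each unordered pair of distinct intervals $A,\tilde A$ of which neither dominates the other, orient the four pairs of halves as a directed cycle
\[
A^0\to\tilde A^0\to A^1\to\tilde A^1\to A^0.
\]
For $e\in\{0,1\}$, let $C_A^e$ be the union of $B_A$ and all the halves to which $A^e$ points. The intervals that dominate $A$ have total length $|B_A|$, so
\[
|C_A^e|=\frac{L-|A|}2.
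\]
The squares $A\times A$ and the regions $\Rect(A^e,C_A^e)$ partition $[0,L]^2$.

Fix an interval $A$ in a family with $t$ members. Its length is $x=h/L$, where $h\in\{2s,2s+2\}$. Choose $h^*\in\{h_1,h_1+2\}$ with $h^*\equiv h\pmod4$. The area of $\Hook(A,B_A)$ is at least $(t-1)x^2$, and as $r\to\infty$ we have
\[
x^2\to0,\qquad (t-1)x^2\to\frac{h^2}{4s+2}>s-1\ge h^*.
\]
So for large $r$ we have $x^2\le\kappa$, and there is $B\subseteq B_A$ such that $\Hook(A,B)$ has area $h^*$. This hook carries a balanced $p$-tile by Lemma~\ref{lem:phook}. What remains of the regions belonging to $A$ is $\Rect(A^e,C_A^e\setminus B)$ for $e=0,1$. Here
\[
|A^e|\,|C_A^e\setminus B|=\frac x2\left(\frac{L-x}2-\frac{h^*-x^2}{2x}\right)=\frac{h-h^*}4
\]
is an integer that is at least $a_0$. Lemmas~\ref{lem:rect} and~\ref{lem:glue} now give a balanced $p$-tile on $[0,L]^2$.

Finally, $x^2=h^2/r$ is rational, and both $x$ and $1/x$ are rational multiples of $L$. Hence all label probabilities are rational. For the same reason, every cut made here and in Lemmas~\ref{lem:rect} and~\ref{lem:phook} can be placed at a rational multiple of $L$.
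\end{proof}

\section{From tiles to eigenvalues}

For a symmetric matrix $M$ and positive weights $w_i$ with sum $1$, write $M_w:=(\sqrt{w_iw_j}\,M_{ij})_{i,j}$.

\begin{lemma}\label{lem:graph}
Let $K$ be a $p$-tile on $[0,\sqrt r]^2$ with nonzero eigenvalues $\eps_1,\dots,\eps_r\in\{\pm1\}$. For every large $n$ there is a graph of order $n$, with all degrees $pn+O_K(1)$, whose eigenvalues are within $O_K(1)$ of
\[
pn,\quad \eps_1n\sqrt{\kappa/r},\ \dots,\ \eps_rn\sqrt{\kappa/r},\quad 0,\ \dots,\ 0.
\]
If $K$ has the rationality properties in Theorem~\ref{thm:rational}, then for some $n$ this list is exactly the spectrum of a symmetric $0/1$ matrix with all row sums $pn$.
\end{lemma}

\begin{proof}
Divide the measure on $[0,\sqrt r]\times\Xi$ by $\sqrt r$, so that it becomes a probability measure. Let $w_i>0$ be the measures of the steps of $K$, and let $M$ be the $0/1$ matrix of values of $p+\sqrt\kappa K$ on pairs of steps. By (T2), $K$ annihilates the constant function. Hence $Mw=p\1$, and the nonzero eigenvalues of $M_w$ are $p$ and the numbers $\eps_j\sqrt{\kappa/r}$.

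Choose positive integers $n_i=w_in+O(1)$ with sum $n$, and replace each entry $M_{ij}$ by a constant $n_i\times n_j$ block. The resulting matrix has the same nonzero eigenvalues as
\[
(\sqrt{n_in_j}\,M_{ij})_{i,j}=nM_w+O_K(1).
\]
Setting its diagonal to zero gives an adjacency matrix and moves each eigenvalue by at most $1$. The first claim now follows from Weyl's inequality. In the rational case all $w_i$ are rational, so we may take $n_i=w_in$ and keep the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is \eqref{eq:trace}. For the lower bound, apply Theorem~\ref{thm:square} with $r=k-1$, and then Lemma~\ref{lem:graph}. Up to errors $O_k(1)$, the resulting graph has one singular value $n/2$ and $k-1$ further singular values $n/(2\sqrt{k-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NG}]
We recall the upper bounds. Let $n\ge2k$, and put $\alpha:=\max(\lambda_k(G),0)$ and $\beta:=\max(-\lambda_{n-k+2}(G),0)$. By \eqref{eq:trace}, we have $(k-1)(\alpha^2+\beta^2)\le n^2/4$. Weyl's inequality gives $\lambda_k(\overline G)+\lambda_{n-k+2}(G)\le-1$. Therefore
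\[
\lambda_k(G)+\lambda_k(\overline G)+1\le\lambda_k(G)-\lambda_{n-k+2}(G)\le\alpha+\beta\le\frac n{\sqrt{2(k-1)}}.
\]

For the lower bounds, Theorem~\ref{thm:square} gives a balanced tile $K$ with $r=2(k-1)$. Let $G$ be the graph obtained from $K$ in Lemma~\ref{lem:graph}. The same construction applied to the balanced tile $-K$ yields $\overline G$. So each of $\lambda_k(G)$, $\lambda_k(\overline G)$ and $-\lambda_{n-k+2}(G)$ equals $n/(2\sqrt r)+O_k(1)$.
\end{proof}

For the negative results we need to know that equality always comes from a finite weighted matrix.

\begin{lemma}\label{lem:equality}
Suppose that equality holds in \eqref{eq:density}. Then there are a symmetric $0/1$ matrix $M$ and positive weights $w_i$ with sum $1$ such that $Mw=p\1$ and the nonzero eigenvalues of $M_w$ are $p$ and $k-1$ numbers of absolute value $\sqrt{\kappa/(k-1)}$.
\end{lemma}

\begin{proof}
We use two standard facts on graph limits~\cite[Chapter~11]{Lov12}. First, every sequence of graphs of growing order has a subsequence that converges to a graphon $W\colon[0,1]^2\to[0,1]$. Second, along this subsequence the edge density tends to $\int W$, and for each fixed $i$ the $i$-th largest and $i$-th smallest eigenvalues, divided by the order, tend to those of the integral operator $W$.

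Apply these facts to a sequence attaining $c_k^*(p)$. The singular values $\sigma_1\ge\sigma_2\ge\cdots$ of $W$ satisfy $\sigma_1\ge\int W=p$ and $\sigma_k^2=\kappa/(k-1)$. Thus
\[
p=\int W\ge\int W^2=\sum_i\sigma_i^2\ge p^2+\kappa=p.
\]
Equality holds throughout. So $W$ is $0/1$-valued almost everywhere, it has rank $k$, and $\sigma_2=\cdots=\sigma_k$. Also $\sigma_1=p$, which forces the constant function to be an eigenfunction with eigenvalue $p$.

A space of functions of dimension $k$ contains at most $2^k$ indicator functions, since any finite list of them can be viewed as $0/1$ vectors that are determined by $k$ suitable coordinates. Hence $W$ has only finitely many distinct rows, up to null sets. By symmetry $W$ is a step function. Let $M$ record its values and $w$ the measures of its steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Part (i) follows from Theorem~\ref{thm:rational} and Lemma~\ref{lem:graph} with $r=k-1$, since $p>\sqrt{\kappa/r}$ for large $r$.

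For (ii), suppose that equality holds in \eqref{eq:density}, and take $M$ and $w$ from Lemma~\ref{lem:equality}. The integer linear system $Mz=\1$ has the real solution $w/p$. It therefore has a rational solution $z$. Then
\[
1=w^\top\1=w^\top Mz=p\,\1^\top z,
\]
so $p$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:S}]
For large even $r$, let $M$ be the matrix from Theorem~\ref{thm:density}(i) with $p=1/2$. The $\pm1$ matrix $2M-J$ has $r$ eigenvalues of absolute value $n/\sqrt r$, so it lies in $\mathbb S_r$. For odd $r$, Nikiforov~\cite[Sections~2.4 and~2.5]{Nik15} proved that $\mathbb S_r$ is nonempty exactly when $r$ is a square.
\end{proof}

\section{Concluding Remarks}

\subsection{The Exceptional Values}\label{sec:exceptions}
We show that $c_4^*<1/(2\sqrt3)$. Suppose not. Blowups give an extremal sequence of growing order, and its edge density tends to $1/2$ by \eqref{eq:trace}. Lemma~\ref{lem:equality} then gives a symmetric $\pm1$ matrix $S=2M-J$ such that $S_w$ has exactly three nonzero eigenvalues, all of absolute value $1/\sqrt3$. If two rows of $S$ agree up to sign, we may conjugate by a diagonal sign matrix and merge the two indices, adding their weights. This preserves the nonzero spectrum. So assume that no two rows agree up to sign.

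Each row is determined by its entries in three independent columns, so $S$ has order $3$ or $4$. Suppose the order is $4$. After some rows are negated, the restrictions of the rows to those columns are
\[
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).
\]
The four rows then sum to zero. Up to sign there are only three vectors in $\{\pm1\}^4$ with sum zero, so two columns of $S$ agree up to sign. This contradicts symmetry. Hence the order is $3$ and $S_w^2=I/3$. The diagonal of this identity gives $w_i=1/3$ for all $i$, so $S$ is a Hadamard matrix of order $3$, which is impossible.

We do not know whether the conclusion of Theorem~\ref{thm:main} holds for $k\in\{6,7,8,11,12\}$.

\subsection{Parity}
When $k-1$ is an odd nonsquare, $\mathbb S_{k-1}$ is empty. The irrational weights in the proof of Theorem~\ref{thm:main} are therefore unavoidable. They arise from nesting hooks around a tile of odd rank, and we have no such starting tile for general $p$. For rational $p$ and large even $k$, Theorem~\ref{thm:density} and monotonicity in $k$ give
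\[
\sqrt{\frac{p(1-p)}{k}}\le c_k^*(p)\le\sqrt{\frac{p(1-p)}{k-1}}.
\]
Whether the upper bound is attained remains open, for example when $p=1/3$.

\subsection{The Constants $c_k$}
Our results do not determine any new value of $c_k$. A $\frac12$-tile on $[0,\sqrt r]^2$ has trace at most $\sqrt r$, so at most $(r+\sqrt r)/2$ of its $r$ nonzero eigenvalues are positive. Together with \cite{Siv26}, Theorem~\ref{thm:main} does show that $c_k<c_k^*$ for every $k\ge13$. The improvement on the trace bound found there is thus entirely due to the requirement that the large eigenvalues have the same sign.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Fix a function $\chi\colon\Z_q\to\{0,1\}$ with mean $p$. Index rows and columns by the group $V:=\Z_q^2\times\{\pm1\}^2$, which has order $v=4q^2$. For $i=(a,b,\phi,\psi)$ and $j=(a',b',\phi',\psi')$, put
\[
s:=\chi(a+b'),\qquad t:=\chi(a'+b),\qquad
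N_{ij}:=\frac{s-p}2+\frac{s(1-t)\,\phi\psi'}2.
\]
Let $U$ be the space of functions on $V$ of the form $f(a)+\phi\,g(a,b)$, where $f$ has mean zero and $g$ is arbitrary. These functions have mean zero, so $U\perp\1$.

(a) Clearly $|N_{ij}|\le1$. Exchanging $i$ and $j$ exchanges $s$ and $t$, so
\[
p+N_{ij}+N_{ji}=\frac{s+t}2+\frac{s(1-t)\,\phi\psi'+t(1-s)\,\phi'\psi}2.
\]
This equals $s$ when $s=t$, and it equals $\frac12\pm\frac12$ when $s\ne t$.

(b) For fixed $j$, the first term of $N_{ij}$ is a function of $a$ with mean zero, and the second is $\phi$ times a function of $(a,b)$. So each column lies in $U$. For fixed $i$, the row has the form $\tilde f(b')+\psi'\tilde g(a',b')$, where $\tilde f$ has mean zero. Under the uniform measure on $V$ the coordinates $a',b',\phi',\psi'$ are independent. Hence this row is orthogonal to $\1$ and to every function $f(a')+\phi'g(a',b')$. Thus $N\1=0$ and $NU=0$.

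(c) The space $U$ has a rational basis, so $P$ is rational. It is invariant under all translations of $V$, so $P$ has constant diagonal. Finally, for fixed $i$ and uniform $j$, the triple $(a+b',\,a'+b,\,\phi\psi')$ is uniform on $\Z_q^2\times\{\pm1\}$. Therefore $\sum_jN_{ij}^2$ does not depend on $i$.
\end{proof}

\end{document}
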